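# A short proof of the convergence of Araki–Haag detectors in gapped quantum spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski proved that, in a gapped quantum spin system, products of Araki–Haag detectors converge on all states in a suitable energy-momentum window, and that their limits span the scattering states in that window. We give a short proof of both statements. It rests on one estimate: creation operators at distant, outgoing positions create a scattering state from the ground state, up to an error that decays faster than any power of the distance. The proof also gives a formula for the limit.

## 1. Introduction

An Araki–Haag detector is the large-time limit of

$$C_t=\sum_{x\in\mathbb Z^d}h(x/t)\,(B^*B)(t,x),$$

where $B$ is almost local and lowers the energy. Araki and Haag [AH] proved that products of such operators converge on scattering states. The difficulty is convergence on arbitrary states, because asymptotic completeness is not available.

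**Previous results.** In relativistic quantum field theory, Dybalski and Gérard used propagation estimates to treat products of two detectors [DG1], and products of $n$ detectors with an additional phase-space cutoff [DG2]. Dybalski [D, Theorem 4.2] treated products of $n$ ordinary detectors in gapped spin systems. This is the theorem we reprove. Later, Kruse [K] used Mourre theory to treat a single relativistic detector, essentially below the three-particle threshold. That result does not cover $n$-fold products, and I know of no proof of Dybalski's theorem other than the original.

The proof in [D] splits the Hilbert space into the scattering states and their orthogonal complement. For convergence on scattering states, and for the spanning statement, it refers to [AH, DG2]. On the complement it uses:

- Buchholz's uniform bound on detectors [Bu];
- a fine partition of momentum space;
- a Weyl calculus on the lattice, with a second-order Egorov-type lemma;
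- an expansion of a compact operator in rank-one operators, which is resummed after Cook's method has been applied to each term.

These steps rely on nine auxiliary lemmas in two appendices.

**What is new.** We prove the whole theorem without the splitting and without any of these four tools. The new step is Proposition 3. It gives formula (9), which expresses the product of detectors, in operator norm, through the wave operator and the *free* dynamics. Convergence, the value of the limit and the spanning statement then follow directly. Apart from elementary properties of the Arveson spectrum, we quote only the Haag–Ruelle theorem of [BDN]. That theorem defines the scattering states and is needed to state the result.

Proposition 3 is an analogue, in Haag–Ruelle theory, of Enss's observation [E] that the wave operator is close to the identity on distant outgoing states. Its proof is the Cook argument of Haag–Ruelle theory for disjoint velocities [He], made uniform in the initial positions. Convexity of the velocity sets is also exploited in [D]. The reduction to rank-one operators at the start of Section 4 is from [DG1, DG2].

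## 2. Setting and statement

### Assumptions

We use the framework of [D]. Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, with normalized Haar measure $dp$. A $C^*$-algebra $\mathfrak A$ acts irreducibly on a Hilbert space $\mathcal H$. The unitary representation

$$U(t,x)=\int_{\mathbb R\times\mathbb T^d}e^{i(Et-p\cdot x)}\,dP(E,p),\qquad (t,x)\in\mathbb R\times\mathbb Z^d,$$

induces a strongly continuous action $A(t,x)=U(t,x)AU(t,x)^*$ on $\mathfrak A$. We write $A(x)=A(0,x)$. The symbol $O(r^{-\infty})$ denotes a quantity of norm at most $C_Nr^{-N}$ for every $N$ and all $r\ge1$.

There is a dense $*$-subalgebra of *almost local* operators. It is invariant under translations and under smearing with Schwartz functions, and any two of its elements satisfy

$$[A(x),A'(y)]=O(|x-y|^{-\infty}).\tag{1}$$

The support $\operatorname{Sp}U$ of $P$ lies in $\{E\ge0\}$. It contains $0$ as an isolated point, with $P(\{0\})=|\Omega\rangle\langle\Omega|$. It also contains an isolated mass shell $\mathfrak h=\{(\Sigma(p),p):p\in\mathbb T^d\}$. Here $\Sigma$ is smooth, its Hessian is nonzero almost everywhere, and $(\mathfrak h-\mathfrak h)\cap\operatorname{Sp}U=\{0\}$. Put $\mathcal H_1=P(\mathfrak h)\mathcal H$.

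### Arveson spectrum

Write $\chi\in C_c^\infty(\mathbb R\times\mathbb T^d)$ as $\chi(E,p)=\sum_x\int f(t,x)e^{i(Et-p\cdot x)}dt$, and set

$$A_\chi=\sum_x\int f(t,x)A(t,x)\,dt.$$

The Arveson spectrum $\operatorname{Sp}A$ is the smallest closed set such that $A_\chi=0$ whenever $\operatorname{supp}\chi$ is disjoint from it. We use its standard properties (see [BDN, §3.2]):

$$\operatorname{Sp}A^*=-\operatorname{Sp}A,\qquad \operatorname{Sp}A(t,x)=\operatorname{Sp}A,\qquad AP(Y)\mathcal H\subset P\big(\overline{Y+\operatorname{Sp}A}\big)\mathcal H,\tag{2}$$

$$\operatorname{Sp}A_\chi\subset\operatorname{Sp}A\cap\operatorname{supp}\chi,\qquad A_\chi\Omega=\Big(\int\chi\,dP\Big)A\Omega,\qquad A_\chi=A\ \text{ if }\chi=1\text{ near }\operatorname{Sp}A.\tag{3}$$

The last one holds because $(A-A_\chi)_\eta=A_{(1-\chi)\eta}=0$ for all $\eta$.

Call $A$ a *creator* if it is almost local, $\operatorname{Sp}A$ is a compact subset of $\{E>0\}$, and $\operatorname{Sp}A\cap\operatorname{Sp}U\subset\mathfrak h$. By (2), a creator satisfies $A\Omega\in\mathcal H_1$ and $A^*\Omega=0$.

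### Scattering states

For $g\in C^\infty(\mathbb T^d)$ put

$$g_s(y)=\int e^{i(p\cdot y-s\Sigma(p))}g(p)\,dp,\qquad A[g,s]=\sum_{y\in\mathbb Z^d}g_s(y)A(s,y).$$

Translating $A_\chi$ by $(s,y)$ multiplies $\chi$ by $e^{i(Es-p\cdot y)}$. Fourier inversion therefore gives

$$A_\chi[g,s]=A_{\chi'},\qquad \chi'(E,p)=e^{is(E-\Sigma(p))}g(p)\chi(E,p).\tag{4}$$

For a bounded Borel function $f$ on $\mathbb T^{nd}$, let $f(\mathsf p)$ be the corresponding function of the $n$ single-particle momenta on $\mathcal H_1^{\otimes n}$.

**Haag–Ruelle theorem** [BDN, Theorems 4.8, 4.9 and §4.4]. *There are bounded operators $W_n:\mathcal H_1^{\otimes n}\to\mathcal H$, with $U(t,x)W_n=W_nU(t,x)^{\otimes n}$, such that the following holds. If $A_1,\dots,A_n$ are creators and the sets $\nabla\Sigma(\operatorname{supp}g_j)$ are pairwise disjoint, then, with $g=g_1\otimes\dots\otimes g_n$,*

$$\lim_{s\to\infty}A_1[g_1,s]\cdots A_n[g_n,s]\,\Omega=W_n\,g(\mathsf p)(A_1\Omega\otimes\dots\otimes A_n\Omega).\tag{5}$$

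*The closed span $\mathcal H^{\rm out}$ of $\Omega$ and the vectors (5) contains the range of every $W_n$.*

Here $W_n$ is $\sqrt{n!}$ times the symmetrization, followed by the isometric wave operator on Fock space.

**Lemma 1.** *For any creators $A_1,\dots,A_n$, the formula*

$$Tf=W_n\,f(\mathsf p)(A_1\Omega\otimes\dots\otimes A_n\Omega)$$

*defines a bounded operator $T:L^2(\mathbb T^{nd})\to\mathcal H^{\rm out}$.*

*Proof.* The momentum distribution of $A_j\Omega$ has Fourier coefficients

$$\langle A_j\Omega,U(0,x)A_j\Omega\rangle=\langle\Omega,[A_j^*,A_j(x)]\Omega\rangle .$$

They are summable by (1), so the distribution has a bounded density. Hence $\|Tf\|\le C\|f\|_2$. ∎

For $p=(p_1,\dots,p_n)$ let $\omega(p)=\sum_j\Sigma(p_j)$ be the total energy, and let $\kappa(p)=(\omega(p),\sum_jp_j)$. Functions of $p$ act on $L^2(\mathbb T^{nd})$ by multiplication. The intertwining property of $W_n$ gives

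$$U(t,0)\,T=T\,e^{it\omega},\qquad P(Y)\,T=T\,1_Y(\kappa)\quad\text{for Borel sets }Y.\tag{6}$$

### The theorem

Let $\Delta\subset\mathbb R\times\mathbb T^d$ be open and bounded. Let $B_1,\dots,B_n$ be almost local, with $S_j:=\operatorname{Sp}B_j^*\subset\{E>0\}$, and let $h_1,\dots,h_n\in C_c^\infty(\mathbb R^d)$. Write $S=S_1+\dots+S_n$, and let $M_j$ be the projection of $S_j$ to $\mathbb T^d$. The hypotheses of [D] are:

- **(H1)** $S_j\cap\operatorname{Sp}U\subset\mathfrak h$ for all $j$, $\;S\subset\Delta$, and $(\overline\Delta-S)\cap\operatorname{Sp}U\subset\{0\}$.
- **(H2)** The $M_j$ are pairwise disjoint subsets of $(-\pi,\pi)^d$.
- **(H3)** $\nabla\Sigma(M_j)\subset\operatorname{supp}h_j$, and the convex hulls $K_j$ of the sets $\operatorname{supp}h_j$ are pairwise disjoint.

If no $B_j$ is zero, the $S_j$ are nonempty, and so they are compact because $S\subset\Delta$. Then the $A_j=B_j^*$ are creators, and we let $T$ be their operator from Lemma 1. If some $B_j$ is zero we put $T=0$, and part (a) below is trivial. Set

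$$C_{j,t}=\sum_{x\in\mathbb Z^d}h_j(x/t)(B_j^*B_j)(t,x),\qquad h=h_1\otimes\dots\otimes h_n .$$

**Theorem 2.**

*(a) Assume (H1)–(H3). For every $\Psi\in P(\Delta)\mathcal H$ the limit*

$$Q\Psi=\lim_{t\to\infty}C_{1,t}\cdots C_{n,t}\Psi$$

*exists in norm and belongs to $P(\Delta)\mathcal H^{\rm out}$. It equals $T\,h(\nabla\omega)\,T^*\Psi$.*

*(b) Suppose that $(\overline\Delta-\overline\Delta)\cap\operatorname{Sp}U=\{0\}$ and $0\notin\Delta$. Then $P(\Delta)\mathcal H^{\rm out}$ is the closed span of the vectors $Q\Psi$, taken over all $n\ge1$, all $B_j,h_j$ satisfying (H1)–(H3), and all $\Psi\in P(\Delta)\mathcal H$.*

This is [D, Theorem 4.2], with the formula for the limit added.

## 3. The outgoing estimate

The functions $e_x(p)=e^{-ip\cdot x}$, for $x=(x_1,\dots,x_n)\in\mathbb Z^{nd}$, form an orthonormal basis of $L^2(\mathbb T^{nd})$. By the definition of $T$,

$$Te_x=W_n\big(A_1(x_1)\Omega\otimes\dots\otimes A_n(x_n)\Omega\big).$$

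**Proposition 3.** *Let $A_1,\dots,A_n$ be creators. Let $K_1,\dots,K_n\subset\mathbb R^d$ be pairwise disjoint compact convex sets such that $\nabla\Sigma(p)\in K_j$ whenever $(E,p)\in\operatorname{Sp}A_j$. Then*

$$A_1(x_1)\cdots A_n(x_n)\Omega=Te_x+O(t^{-\infty}),$$

*uniformly in $x_j\in tK_j\cap\mathbb Z^d$.*

The idea is that a particle which starts in $tK_j$ with velocity in $K_j$ lies in $(t+s)K_j$ after time $s$. So the particles stay far apart at all later times.

*Proof.* All constants are independent of $t\ge1$, $s\ge0$ and $x$. Let $K^\delta$ denote the closed $\delta$-neighbourhood of $K$, and fix $\delta>0$ so that the $K_j^{2\delta}$ are pairwise disjoint. Choose $\chi_j\in C_c^\infty(\mathbb R\times\mathbb T^d)$ and $g_j\in C^\infty(\mathbb T^d)$ such that

$$\chi_j=1\text{ near }\operatorname{Sp}A_j,\qquad g_j\chi_j=\chi_j,\qquad \nabla\Sigma(\operatorname{supp}g_j)\subset K_j^\delta .$$

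*Step 1: interpolation.* Let $D_j=(A_j)_{i(E-\Sigma(p))\chi_j}$. This operator is almost local, and $D_j\Omega=0$ by (3), since $E=\Sigma(p)$ on $\mathfrak h$. Let $a_j(s)$ be the translate of $A_j[g_j,s]$ by $x_j$. We have $A_j=(A_j)_{\chi_j}$, so (4) shows that $a_j(0)=A_j(x_j)$ and that $a_j$ is norm differentiable, with

$$a_j(s)=\sum_y g_{j,s}(y)A_j(s,x_j+y),\qquad \dot a_j(s)=\sum_y g_{j,s}(y)D_j(s,x_j+y).\tag{7}$$

In particular $\dot a_j(s)\Omega=0$. The vector

$$\Phi(s)=a_1(s)\cdots a_n(s)\Omega$$

equals $A_1(x_1)\cdots A_n(x_n)\Omega$ at $s=0$. It tends to $Te_x$ as $s\to\infty$, by (5) applied to the creators $A_j(x_j)$ for fixed $x$. It remains to estimate $\dot\Phi$.

*Step 2: localization.* Put $r=t+s$. For $p\in\operatorname{supp}g_j$, convexity gives

$$x_j+s\nabla\Sigma(p)\in tK_j+sK_j^\delta\subset rK_j^\delta .$$

Suppose that $x_j+y\notin rK_j^{2\delta}$. Then $|y-s\nabla\Sigma(p)|\ge\delta r$ on $\operatorname{supp}g_j$. Since $|s\nabla\Sigma|\le Cr$, this implies

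$$|y-s\nabla\Sigma(p)|\ge c\,(r+|y|)$$

for some $c>0$. The vector on the left is the gradient of the phase $p\cdot y-s\Sigma(p)$ in the integral defining $g_{j,s}(y)$. All higher derivatives of this phase are $O(r)$. Integrating by parts $N$ times on the torus, we get

$$|g_{j,s}(y)|\le C_N(r+|y|)^{-N}.$$

So, with an error $O(r^{-\infty})$, both sums in (7) can be restricted to the sites $x_j+y\in rK_j^{2\delta}$.

*Step 3: Cook's argument.* Each restricted sum has $O(r^d)$ terms of uniformly bounded norm. For $j\ne k$, the distance between $rK_j^{2\delta}$ and $rK_k^{2\delta}$ is a fixed positive multiple of $r$. Hence, by (1),

$$\|a_j(s)\|+\|\dot a_j(s)\|=O(r^d),\qquad [\dot a_j(s),a_k(s)]=O(r^{-\infty})\quad(j\ne k).$$

Differentiate $\Phi$, and commute each $\dot a_j(s)$ to the right until it annihilates $\Omega$. Every remaining term contains one of these commutators, so $\|\dot\Phi(s)\|\le C_N(t+s)^{-N}$ for all $N$. Integrating over $s\in[0,\infty)$ proves the proposition. ∎

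## 4. Proof of Theorem 2(a)

By definition,

$$C_{1,t}\cdots C_{n,t}=U(t,0)\Big[\sum_{x\in\mathbb Z^{nd}}h(x/t)\,(B_1^*B_1)(x_1)\cdots(B_n^*B_n)(x_n)\Big]U(t,0)^*.\tag{8}$$

The sum has $O(t^{nd})$ nonzero terms. In each of them $x_j\in tK_j$, so $|x_j-x_k|\ge ct$ for $j\ne k$.

Put $\mathbf A(x)=B_1^*(x_1)\cdots B_n^*(x_n)$. In each term of (8), move every $B_j(x_j)$ to the right of all factors with larger index. By (1), this turns the product into $\mathbf A(x)\mathbf A(x)^*+O(t^{-\infty})$, uniformly in $x$.

By (2) and (H1),

$$\mathbf A(x)^*P(\Delta)\mathcal H\subset P(\overline\Delta-S)\mathcal H\subset\mathbb C\Omega,\qquad \mathbf A(x)\Omega\in P(S)\mathcal H\subset P(\Delta)\mathcal H .$$

Proposition 3 applies by (H3). Therefore, again uniformly in $x$,

$$\mathbf A(x)\mathbf A(x)^*P(\Delta)=|\mathbf A(x)\Omega\rangle\langle\mathbf A(x)\Omega|=T|e_x\rangle\langle e_x|T^*+O(t^{-\infty}).$$

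Let $X$ be the position operator on $L^2(\mathbb T^{nd})$, defined by $Xe_x=xe_x$. Then $\sum_xh(x/t)|e_x\rangle\langle e_x|=h(X/t)$. The $O(t^{nd})$ errors add up to $O(t^{-\infty})$, so (8) and (6) give, in operator norm,

$$\boxed{\,C_{1,t}\cdots C_{n,t}\,P(\Delta)=T\,e^{it\omega}\,h(X/t)\,e^{-it\omega}\,T^*+O(t^{-\infty}).\,}\tag{9}$$

It remains to take the limit in the free dynamics. For $q\in\mathbb R^{nd}$ we have $(e^{iq\cdot X}f)(p)=f(p-q)$. Hence, for every $f\in L^2(\mathbb T^{nd})$,

$$\big(e^{it\omega}e^{iq\cdot X/t}e^{-it\omega}f\big)(p)=e^{it(\omega(p)-\omega(p-q/t))}f(p-q/t)\ \longrightarrow\ e^{iq\cdot\nabla\omega(p)}f(p)$$

in $L^2$ as $t\to\infty$. Write $h(v)=\int\hat h(q)e^{iq\cdot v}dq$ with $\hat h\in L^1$. By dominated convergence, $e^{it\omega}h(X/t)e^{-it\omega}\to h(\nabla\omega)$ strongly. So (9) shows that $Q\Psi$ exists and equals $Th(\nabla\omega)T^*\Psi$.

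Finally, $B_j^*\Omega\in P(S_j\cap\mathfrak h)\mathcal H$. The momentum distribution of $B_1^*\Omega\otimes\dots\otimes B_n^*\Omega$ is therefore carried by the set where $\kappa\in S\subset\Delta$, and (6) gives $P(\Delta)T=T$. Since $T$ maps into $\mathcal H^{\rm out}$, we conclude that $Q\Psi\in P(\Delta)\mathcal H^{\rm out}$. ∎

## 5. Proof of Theorem 2(b)

The space $\mathcal H^{\rm out}$ is $U$-invariant, so $P(\Delta)\mathcal H^{\rm out}$ is a closed subspace of it. Let $\Psi\in P(\Delta)\mathcal H^{\rm out}$ be orthogonal to all the limits in (a). We must show that $\Psi=0$. Since $0\notin\Delta$, we have $\Psi\perp\Omega$. So it suffices to show that $\Psi$ is orthogonal to every vector (5).

Such a vector has the form $T'g$, where $T'$ is the operator of Lemma 1 for some creators $A_1',\dots,A_n'$, and the velocities $\nabla\Sigma(p_j)$ are pairwise distinct on $\operatorname{supp}g$. Put $F=T'^*\Psi$, so that $\langle\Psi,T'g\rangle=\langle F,g\rangle$. By (6), $F=1_\Delta(\kappa)F$. The complement of $(-\pi,\pi)^{nd}$ in $\mathbb T^{nd}$ has measure zero. It is thus enough to show that $F$ vanishes almost everywhere near each point $q$ of the open set

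$$G=\{p\in(-\pi,\pi)^{nd}:\ \kappa(p)\in\Delta,\ \ \nabla\Sigma(p_j)\ne\nabla\Sigma(p_k)\text{ for }j\ne k\}.$$

Fix $q\in G$. Choose $h_j\in C_c^\infty(\mathbb R^d)$ supported in pairwise disjoint closed balls, with $h_j=1$ near $\nabla\Sigma(q_j)$. Then choose $\chi_j\in C_c^\infty(\mathbb R\times\mathbb T^d)$ equal to $1$ near $(\Sigma(q_j),q_j)$, with supports so small that

- $\operatorname{supp}\chi_1+\dots+\operatorname{supp}\chi_n\subset\Delta$;
- $p\in(-\pi,\pi)^d$ and $h_j(\nabla\Sigma(p))=1$ for all $(E,p)\in\operatorname{supp}\chi_j$.

Set $B_j^*=(A_j')_{\chi_j}$. By (3), $S_j\subset\operatorname{Sp}A_j'\cap\operatorname{supp}\chi_j$. Hence the $B_j^*$ are creators and (H1)–(H3) hold. For the last condition in (H1), use $\overline\Delta-S\subset\overline\Delta-\overline\Delta$.

By (3) again, the operator of Lemma 1 for the $B_j^*$ is $T=T'm$, where $m(p)=\prod_j\chi_j(\Sigma(p_j),p_j)$. Since $h(\nabla\omega)=1$ on $\operatorname{supp}m$, part (a) gives

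$$0=\langle\Psi,Q\Psi\rangle=\langle T^*\Psi,h(\nabla\omega)T^*\Psi\rangle=\int|m|^2|F|^2\,dp .$$

As $m=1$ near $q$, the function $F$ vanishes almost everywhere near $q$. ∎

## 6. Remarks

**Rate of decay.** The operator $T^*$ vanishes on $(\mathcal H^{\rm out})^\perp$. So (9) shows that the restriction of $C_{1,t}\cdots C_{n,t}P(\Delta)$ to that subspace has operator norm $O(t^{-\infty})$.

**Hypotheses.** The proof of (a) does not use (H2). From (H3) it needs only that the sets $\operatorname{supp}h_j\cup\nabla\Sigma(M_j)$ have pairwise disjoint convex hulls.

**Conventions in [D].** The condition on $\mathfrak h-\mathfrak h$ is printed there with $\emptyset$ in place of $\{0\}$. This is a misprint, since both sets contain $0$.

Also, [D] quotes (5) without requiring $\operatorname{Sp}A_j$ to be a compact subset of $\{E>0\}$. This gives the same space $\mathcal H^{\rm out}$: the right side of (5) is unchanged if $A_j$ is replaced by $(A_j)_\chi$, where $\chi=1$ on $\mathfrak h$ and $\operatorname{supp}\chi\subset\{E>0\}$. Such a $\chi$ exists because $\Sigma>0$. Indeed, suppose $\Sigma(q)=0$. The function $\Sigma(p)-\Sigma(p-q)$ has mean zero, so it vanishes at some $p$. Then $(\Sigma(p),p-q)\in\mathfrak h\cap(\mathfrak h-\mathfrak h)\subset\{0\}$. But $0\notin\mathfrak h$, because $0$ is isolated in $\operatorname{Sp}U$.

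## References

[AH] H. Araki and R. Haag, *Collision cross sections in terms of local observables*, Commun. Math. Phys. 4 (1967), 77–91.

[BDN] S. Bachmann, W. Dybalski and P. Naaijkens, *Lieb–Robinson bounds, Arveson spectrum and Haag–Ruelle scattering theory for gapped quantum spin systems*, Ann. Henri Poincaré 17 (2016); arXiv:1412.2970.

[Bu] D. Buchholz, *Harmonic analysis of local operators*, Commun. Math. Phys. 129 (1990), 631–641.

[D] W. Dybalski, *Asymptotic observables in gapped quantum spin systems*, Commun. Math. Phys. 357 (2018); arXiv:1608.08750. Numbering follows the arXiv version.

[DG1] W. Dybalski and C. Gérard, *Towards asymptotic completeness of two-particle scattering in local relativistic QFT*, Commun. Math. Phys. 326 (2014); arXiv:1211.3393.

[DG2] W. Dybalski and C. Gérard, *A criterion for asymptotic completeness in local relativistic QFT*, Commun. Math. Phys. 332 (2014); arXiv:1308.5187.

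[E] V. Enss, *Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials*, Commun. Math. Phys. 61 (1978), 285–291.

[He] K. Hepp, *On the connection between the LSZ and Wightman quantum field theory*, Commun. Math. Phys. 1 (1965), 95–111.

[K] J. Kruse, *Mourre theory and asymptotic observables in local relativistic quantum field theory*, Commun. Math. Phys. 405 (2024); arXiv:2311.18680.
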